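\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title{Far Tails of a Passive Scalar in Extended Random Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the far tail of the one-point distribution of a passive scalar with a mean gradient, advected in the plane by renewing random flows with short-range correlations. The convective term is kept in full. For every positive diffusivity we prove upper and lower bounds of the form $\exp(-{\rm const}\,R^{\gamma})$ on the probability of a fluctuation larger than $R$. A white-in-time flow with a fluctuating Gaussian local amplitude has $\gamma=3/2$, whereas the same flow with a constant amplitude has $\gamma=2$. A Gaussian stream function with a finite correlation time has $\gamma=8/3$. Thus amplitude intermittency makes the far tail heavier than Gaussian, but does not make it exponential.
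\end{abstract}

How often a passive scalar strays far from its mean profile is an old question in turbulent mixing. Experiments with an imposed gradient find probability distribution functions (PDFs) with nearly exponential tails \cite{expt}. Non-Gaussian tails have been derived from closures \cite{sy}, from a phenomenological mixing model \cite{pss}, and from rare trajectories that escape mixing \cite{ss}. Bhagavatula and Jayaprakash \cite{bj} proposed that exponential tails arise when a rapidly varying stream function has a slowly fluctuating local amplitude. Their evidence was a set of lattice simulations and a Langevin model without the convective term. For a Gaussian stream function and strong convection they fitted power-law tails, and other simulations found Gaussian, exponential or stretched exponential shapes \cite{ct}.

The rigorous non-Gaussian laws known to us concern shear flows, for which the equation can be solved explicitly \cite{shear}. In a general flow the scalar fluctuation is the corrector of homogenization theory. That theory offers quantitative upper bounds for bounded coefficients \cite{hom} and qualitative results for unbounded stream functions \cite{feh}. We know of no earlier determination of the tail for the extended flows of Ref.~\cite{bj}.

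In this letter we find the tail exponent for continuum, renewing versions of those flows, without a closure or a small parameter. The amplitude mechanism turns out to operate at every ratio of the amplitude time to the diffusive time. However, convection changes its exponent from $1$ to $3/2$. For a Gaussian stream function with a finite correlation time, the far tail is thinner than Gaussian.

We consider the scalar $\Theta=\beta x_1+\theta$, with $\beta>0$, governed in the whole plane by
\begin{equation}\label{ade}
\partial_t\Theta+V\cdot\nabla\Theta=\nu\Delta\Theta,\qquad
V=\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi),\qquad \nu>0 .
\end{equation}
Let $\chi$ be a smooth radial function supported in the unit disk, with $\chi_0=\int\chi>0$. Its size, which sets the strength of the flow, is arbitrary. Let $\xi_n$ be independent spatial white noises and put $a_n=\chi*\xi_n$. Let $\dot W$ be an independent space-time white noise. The unit of time is the renewal time, and on $I_n=[n,n+1)$ the stream function is one of the following.

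\medskip
Model A (fluctuating amplitude): $\psi=\chi*(a_n\dot W)$.

Model K (constant amplitude, a Kraichnan flow \cite{kr}): $\psi=\chi*\dot W$.

Model G (Gaussian, finite correlation time): $\psi=a_n$.
\medskip

\noindent Equation (\ref{ade}) is read in the Stratonovich sense. Model A is the product of two noises introduced in Ref.~\cite{bj}, with the fast factor white in time as in their Langevin model. A lattice version of Model G was simulated in Ref.~\cite{cptw}. Let $\theta_N$ be the fluctuation at the origin at time $0$ when $\Theta=\beta x_1$ at time $-N$.

\medskip\noindent{\bf Theorem.} {\em In each model $\theta_N$ converges, almost surely and in every $L^k$ with $k<\infty$, to a symmetric random variable $\theta$. There are positive constants $c,C,R_0$, depending only on $\chi$ and $\nu$, such that
\begin{equation}\label{main}
e^{-CR^\gamma}\le P(\theta>\beta R)\le e^{-cR^\gamma}\qquad(R\ge R_0),
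\end{equation}
where $\gamma=3/2$ in Model A, $\gamma=2$ in Model K, and $\gamma=8/3$ in Model G.}
\medskip

The exponents have a simple heuristic origin. A fluctuation $\beta R$ requires a parcel to travel a distance $R$ before it diffuses away. In Model A, raising the amplitude to $\alpha$ along the path costs $\alpha^2R$ in log-probability, and driving the parcel then costs $R^2/\alpha^2$. The optimum is $R^{3/2}$. In Model G a parcel of size $\ell$ lives for a time $\ell^2$. The jet that carries it costs $R^3/\ell$ if the parcel crosses its own size within one renewal time, and $R^2\ell^2$ otherwise. The optimum is $R^{8/3}$, at $\ell=R^{1/3}$. We now prove that these strategies can be realized and that no others are cheaper.

\medskip\noindent{\em Particle representation:}
The value of $\Theta/\beta$ is the mean first coordinate of a diffusing particle followed backward in time. The reversed flow has the same law as the original, so we work forward in time. For a given realization of the flow, let $\mu_t$ be the density of a particle $X_t$ started at the origin, and put
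\[
m_t=\int x_1\mu_t\,dx,\qquad \Delta_n=m_{n+1}-m_n .
\]
The sequences $(\theta_N/\beta)$ and $(m_N)$ have the same law. In It\^o form,
\begin{equation}\label{ito}
d\mu=\nabla\cdot(K\nabla\mu)\,dt-\sum_k\sigma_k\cdot\nabla\mu\,dW_k .
\end{equation}
In Model A, $W_k$ are the coordinates of $W$ in an orthonormal basis $(e_k)$ of $L^2$, and $\sigma_k=\nabla^\perp\chi*(a_ne_k)$. The coefficient is $K=\nu I+D[a_n]$, where
\[
D[a](x)=\tfrac12\int a(y)^2\,\nabla^\perp\chi(x-y)\otimes\nabla^\perp\chi(x-y)\,dy .
\]
Model K is the case $a_n\equiv1$. In Model G there is no stochastic term, and $K=\nu I+a_nJ$, where $J\nabla=\nabla^\perp$.

The coefficients are smooth and grow at most logarithmically, so (\ref{ito}) is solved by a volume-preserving stochastic flow \cite{kun}. Integrations by parts below are justified by cutting off $\psi$ at large distances. We write $\jx=1+|x|$ and fix $\eps=1/100$. Three facts will be used.

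(i) The law of the flow is invariant under translations and under $x\to-x$. The expected displacement during $I_n$ therefore vanishes for every starting point. Hence $m_n$ is a martingale with a symmetric law, as for random walks in space-time random environments \cite{rs}.

(ii) Given the fields $a_n$, the particle is a diffusion with generator $\nabla\cdot(K^T\nabla)$ and drift $b_j=\sum_i\partial_iK_{ji}$. Its transition kernel is doubly stochastic, so by homogeneity $(K,b)(X_t)$ has the law of $(K,b)(0)$. These variables have $L^k$ norms at most $Ck$. The Burkholder inequality then gives
\begin{equation}\label{M}
M_T:=\sup_{t\le2T}\int\jx\mu_t\,dx,\qquad \|M_T\|_{L^k(P)}\le CkT\qquad(k,T\ge1).
\end{equation}

(iii) By incompressibility, for every $q>0$ and almost every realization,
\[
\frac d{dt}\int\mu^{1+q}=-\nu q(1+q)\int\mu^{q-1}|\nabla\mu|^2 .
\]
Nash's argument \cite{nash} uses only these identities and conservation of mass. It yields $\|\mu_t\|_\infty\le C/t$. Consequently
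\begin{equation}\label{diss}
\int_T^\infty\!\!\int\mu^{q-1}|\nabla\mu|^2\le CT^{-q}\qquad(T>0,\ q\in\{\eps,1\}).
\end{equation}

\medskip\noindent{\bf Lemma.} {\em Let $[f]_q^2=\int\|f(\cdot,t)\|_{L^q}^2dt$ and $r=2/(1-2\eps)$. For $T\ge1$,}
\begin{align}
\int_T^{2T}\!\!\int|f||\nabla\mu|&\le CT^{-1/2}[f]_2,\label{la}\\
\int_T^{2T}\!\!\int\jx^\eps|f||\nabla\mu|&\le CM_T^\eps\,T^{-1/2+\eps}[f]_r,\label{lb}\\
\int_0^{T}\!\!\int\jx^\eps|\nabla\mu|&\le CM_T^{3\eps}\,T^{1/2}.\label{lc}
\end{align}

\noindent{\em Proof.} The first bound is the Cauchy--Schwarz inequality and (\ref{diss}) with $q=1$. For the second, use (\ref{diss}) with $q=\eps$ and
\[
\int f^2\jx^{2\eps}\mu^{1-\eps}\le\|\mu\|_\infty^{1-3\eps}\int f^2(\jx\mu)^{2\eps}\le CT^{-1+3\eps}M_T^{2\eps}\|f\|_r^2 .
\]
For the third, H\"older's inequality gives
\[
\int\jx^{2\eps}\mu^{1-\eps}\le\Big(\int\jx^{5\eps/(1-\eps)}\mu\Big)^{1-\eps}\Big(\int\jx^{-3}\Big)^\eps\le CM_T^{5\eps}.
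\]
An interval $[S,2S]\subset(0,T]$ thus contributes at most $CS^{(1-\eps)/2}M_T^{3\eps}$. Sum over dyadic $S$. $\square$

\medskip\noindent{\em Conditioning on a large fluctuation:}
Fix $N$ and $R$ with $P(m_N>R)>0$. Put $Q=P(\,\cdot\mid m_N>R)$ and $p=1-\log P(m_N>R)$. For the upper bound we shall prove that
\begin{equation}\label{goal}
\E_Q\,m_N\le Cp^{1/\gamma},
\end{equation}
with $C$ independent of $N$ and $R$.

Generate $\xi_n$ as the increment of a cylindrical Brownian motion over an auxiliary unit interval inserted just before $I_n$. All the noise is then a single cylindrical Brownian motion. We use F\"ollmer's representation \cite{fol}, which has two parts.
\begin{itemize}
\item Under a law $Q\ll P$, this motion is a $Q$-Brownian motion $\tilde W$ plus an adapted drift $g$. The logarithm of the density up to time $t$ is $\int_0^t g\,d\tilde W+\frac12\int_0^t\|g\|^2$.
\item The law of a Brownian motion plus an adapted drift $g$ has relative entropy at most $\frac12\E\int\|g\|^2$.
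\end{itemize}
Our density is at most $e^p$, so $\frac12\int_0^t\|g\|^2\le p-\int_0^tg\,d\tilde W$. Put $Y=1+\int\|g\|^2$. Stopping and the Burkholder inequality give $\|Y\|_{L^k(Q)}\le C_kp$. Applying (\ref{M}) with exponent $kp$ gives $\|M_T\|_{L^k(Q)}\le C_kpT$.

Under $Q$ we therefore have
\[
a_n=\tilde a_n+w_n,\qquad w_n=\chi*v_n,\qquad dW=d\tilde W+u\,dt,
\]
\[
\sum_n\|v_n\|_2^2+\int\|u\|_2^2\,dt\le Y .
\]
The fields $\tilde a_n$ are independent and have the original law. Moreover $\tilde a_n$ is independent of $\mu_n$, and $w_n$ is known at the start of $I_n$. Equation (\ref{ito}) holds with $\tilde W$ in place of $W$ and with
\[
K=\nu I+D[a_n]+hJ,\quad h=\chi*(a_nu)\quad\mbox{(A, K)};\qquad K=\nu I+(\tilde a_n+w_n)J\quad\mbox{(G)}.
\]

Model K can be finished at once. There $D$ is constant, so $\E_Q\Delta_n=-\E_Q\int_{I_n}\!\int h\,\partial_2\mu$. On $I_0$ we integrate by parts and use $|\partial_2h|\le C\|u\|_2$. At later times we sum (\ref{la}) over dyadic $T$, using $[h]_2\le CY^{1/2}$. This gives $\E_Qm_N\le Cp^{1/2}$.

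For Models A and G, let $\tilde K_n$ be the original coefficient built from $\tilde a_n$. Let $\phi_n(x,t)$ be the mean first coordinate at time $n+1$ of the corresponding diffusion started from $x$ at time $t\in I_n$. Thus
\[
\partial_t\phi_n+\nabla\cdot(\tilde K_n^T\nabla\phi_n)=0,\qquad\phi_n(x,n+1)=x_1 .
\]
By (i) and (ii), $\phi_n-x_1$ is homogeneous, has mean zero, and has all moments, uniformly in $t$. It vanishes at the terminal time. Apply the interior energy estimate to the first three derivatives of its equation, and then the Sobolev inequality. This bounds $|\nabla\phi_n|$ on $B_1(x)\times I_n$ by a polynomial in $\|\tilde K_n\|_{C^4(B_2(x))}$ times $1+\|\phi_n-x_1\|_{L^2(B_2(x)\times I_n)}$. Define
\[
\Lambda_n(x)=\big(1+\|\tilde a_n\|_{C^1(B_1(x))}\big)^2\Big(1+\sup_{t\in I_n}|\nabla\phi_n(x,t)|\Big),\qquad
\Gamma=\sup_{n,x}\frac{\Lambda_n(x)}{((n+1)\jx)^\eps}.
\]
Summing high moments over $n$ and over unit squares shows that $\Gamma$ has all moments, with bounds independent of $Q$. By H\"older's inequality, for fixed $i,j\ge0$,
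\begin{equation}\label{prod}
\E_Q[\Gamma\,Y^iM_T^j]\le Cp^i(pT)^j .
\end{equation}
The same moment bounds show that the stochastic integrals below have mean zero.

Let $T_1$ be the largest power of two not exceeding $p$ in Model A, or $p^{1/2}$ in Model G. Write $\Lambda=\Lambda_n$ on $I_n$. By (\ref{lc}) and (\ref{prod}),
\begin{equation}\label{typ}
\E_Q\int_0^{T_1}\!\!\int\Lambda|\nabla\mu|\le Cp^{3\eps}T_1^{1/2+4\eps}\le Cp^{7\eps}T_1^{1/2}\le Cp^{1/\gamma}.
\end{equation}
We treat the times after and before $T_1$ separately. All sums over $n$ stop at $N-1$.

\medskip\noindent{\em Late times:}
Test (\ref{ito}) against $\phi_n$. Independence gives $\E_Q\int(\phi_n(\cdot,n)-x_1)\mu_n=0$, and so
\begin{equation}\label{late}
\E_Q\Delta_n=-\E_Q\int_{I_n}\!\int\nabla\phi_n\cdot(K-\tilde K_n)\nabla\mu .
\end{equation}
For $t\in I_n$, put $f(x,t)=\int_{B_1(x)}(|w_n|+|u(t)|)$ in Model A and $f=|w_n|$ in Model G. Young's inequality bounds each of $[f]_2$, $[f]_r$ and $\|w_n\|_\infty$ by $CY^{1/2}$. Hence $|\nabla\phi_n||K-\tilde K_n|$ is at most $C\Lambda Y^{1/2}f$ in Model A and $C\Lambda f$ in Model G.

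By (\ref{lb}) and (\ref{prod}), the terms with $T\le n<2T$ contribute at most $Cp^\eps T_1T^{-1/2+3\eps}$ in either model. The sum over dyadic $T\ge T_1$ is at most $Cp^\eps T_1^{1/2+3\eps}\le Cp^{1/\gamma}$.

At earlier times the estimate (\ref{late}) is too crude. We use instead a constraint that the additive approximation lacks: {\em the net probability carried across any line is at most one, however large the velocity is.}

\medskip\noindent{\em Early times, Model A:}
Put $\alpha=p^{1/6}$. Let $S_n$ be the set of $s\in\mathbb R$ such that $|w_n(y)|\le\alpha$ whenever $|y_1-s|\le1$. If $s\notin S_n$, then the integral of $v_n^2$ over the strip $|y_1-s|\le2$ is at least $c\alpha^2$. Integrating in $s$ gives
\[
\sum_n|S_n^c|\le CY/\alpha^2 .
\]
The function $\int_0^{x_1}1_{S_n}(s)\,ds$ is known at the start of $I_n$, and its difference from $x_1$ has oscillation at most $|S_n^c|$. Testing (\ref{ito}) against it yields
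\begin{equation}\label{slab}
\E_Q\Delta_n\le\E_Q|S_n^c|-\E_Q\int_{I_n}\!\int_{x_1\in S_n}(K\nabla\mu)_1 .
\end{equation}
The first terms add up to at most $Cp/\alpha^2=Cp^{2/3}$.

For $x_1\in S_n$ we have $|D|\le C(\alpha f+\Lambda)$ and $|h|\le C(\alpha+\Lambda)f$. Therefore
\[
|K|\le C(\alpha f+\Lambda f+\Lambda).
\]
For $1\le n<T_1$, estimate these three terms by (\ref{la}), (\ref{lb}) and (\ref{typ}), summing the first two over dyadic $T$. They contribute at most $C\alpha p^{1/2}$, $Cp^{1/2+\eps}$ and $Cp^{2/3}$, respectively.

For $n=0$, use $|\nu I+D|\le C(\alpha^2+\Lambda)$ and (\ref{lc}), which give $C\alpha^2p^{3\eps}$. In the remaining term integrate by parts in $x_2$ and use $|\partial_2h|\le C(\alpha+\Lambda)\|u\|_2$. This gives $C(\alpha+p^\eps)p^{1/2}$. Every contribution is at most $Cp^{2/3}$, which proves (\ref{goal}) for Model A.

\medskip\noindent{\em Early times, Model G:}
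Let $F_n(s)=\int_{x_1>s}(\mu_{n+1}-\mu_n)$. Then $|F_n|\le1$ and $\Delta_n=\int F_n\,ds$. Since $w_n$ is constant in time on $I_n$, its contribution to this flux is
\[
F_n^w(s)=-\int w_n\,\partial_2\bar\mu\,(s,x_2)\,dx_2,\qquad\bar\mu=\int_{I_n}\mu_t\,dt .
\]
It follows that
\begin{equation}\label{flux}
|\Delta_n|\le\int\min(1,|F_n^w|)\,ds+C\int_{I_n}\!\int\Lambda|\nabla\mu| .
\end{equation}
The last terms are controlled by (\ref{typ}). On the line $x_1=s$ define
\[
\omega_n=\int w_n^2\,dx_2,\qquad O_n=\int\bar\mu\,dx_2,\qquad
{\cal I}_n=\int_{I_n}\!\int\mu^{\eps-1}|\nabla\mu|^2\,dx_2\,dt .
\]
The Cauchy--Schwarz and Jensen inequalities in time give $\int\bar\mu^{\eps-1}|\partial_2\bar\mu|^2dx_2\le{\cal I}_n$. Hence
\[
\sup_{x_2}\bar\mu^{1+\eps/2}\le C\int\bar\mu^{\eps/2}|\partial_2\bar\mu|\,dx_2\le C(O_n{\cal I}_n)^{1/2},\qquad
|F_n^w|^2\le\omega_n{\cal I}_n\sup_{x_2}\bar\mu^{1-\eps}.
\]
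Combining these bounds,
\[
\min(1,|F_n^w|)\le|F_n^w|^{(2+\eps)/3}\le C\,\omega_n^{(2+\eps)/6}\,{\cal I}_n^{1/2}\,O_n^{(1-\eps)/6}.
\]
The three exponents on the right add up to one. Integrate in $s$ and sum over $T\le n<2T$. The totals of $\omega_n$, ${\cal I}_n$ and $O_n$ are at most $CY$, $CT^{-\eps}$ and $T$. H\"older's inequality therefore gives the first of the bounds
\begin{equation}\label{two}
\E_Q\sum_{T\le n<2T}\int\min(1,|F_n^w|)\,ds\le C\min\Big(p^{(2+\eps)/6}T^{(1-4\eps)/6},\ p^{1/2}T^{-1/2}\Big).
\end{equation}
The second follows from (\ref{la}). The first bound increases with $T$ and the second decreases. At $T=p^{1/4}$ both equal $p^{3/8}$, so the sum over dyadic $T\ge1$ is at most $Cp^{3/8}$.

For $n=0$, integration by parts gives $|F_0^w|\le O_0\sup_{x_2}|\partial_2w_0|$. Also $\int\sup_{x_2}|\partial_2w_0|^2ds\le CY$ and $\int O_0\,ds=1$. Thus $\int|F_0^w|^{2/3}ds\le CY^{1/3}$, whose mean is at most $Cp^{1/3}$. This proves (\ref{goal}) for Model G.

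Since $\E_Qm_N>R$, (\ref{goal}) gives $P(m_N>R)\le\exp(1-cR^\gamma)$ in all three models, uniformly in $N$. The symmetric martingale $m_N$ is then bounded in every $L^k$, and converges to a limit $m_\infty$. This proves the convergence in the theorem and the upper bound in (\ref{main}).

\medskip\noindent{\em Lower bounds:}
For each large $R$ we shall construct a law $Q$ and a deterministic initial density $\mu_0$, supported in $B_R$, with two properties.
\begin{itemize}
\item $Q$ alters only the first $N_0\le R$ intervals and has relative entropy $H(Q|P)\le CR^\gamma$.
\item Under $Q$, the expected displacement in the first coordinate during these intervals is at least $cR$.
\end{itemize}

This suffices, for the following reason. Let $\bar m$ be the limiting mean displacement, averaged over starting points with density $\mu_0$. By (i), the unaltered intervals add nothing to $\E_Q\bar m$. Homogeneity, Jensen's inequality and the entropy inequality give, for $\lambda>0$,
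\[
\log\E e^{\lambda m_\infty}\ge\log\E e^{\lambda\bar m}\ge\lambda\E_Q\bar m-H(Q|P)\ge c\lambda R-CR^\gamma .
\]
Optimize in $R$ and put $\gamma'=\gamma/(\gamma-1)$. Together with the upper bound, this shows that $\log\E e^{\lambda m_\infty}$ lies between $c\lambda^{\gamma'}$ and $C\lambda^{\gamma'}$ for large $\lambda$. The Paley--Zygmund inequality for $e^{\lambda m_\infty}$ then gives $P(m_\infty>c\lambda^{\gamma'-1})\ge e^{-C\lambda^{\gamma'}}$. This is the lower bound in (\ref{main}).

In the constructions, $\tilde a_n$ denotes the field before it is shifted, and $\Lambda$ and $\Gamma$ are defined as before. The law of the $\tilde a_n$ will have density at most $2$ with respect to the original one. By (\ref{M}) and the entropy inequality, $\E_QM_R\le CR(1+H(Q|P))\le CR^4$. Hence
\begin{equation}\label{back}
\E_Q\int\Lambda\,\mu_t\le CR^{5\eps}\qquad(t\le R).
\end{equation}
We fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to one on $B_1$ and supported in $B_2$. We write $\hat e=(1,0)$, and $\delta$ is a small constant.

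\medskip\noindent{\em Lower bound, Model G:}
Put $\ell=R^{1/3}$ and $N_0=\lfloor\delta\ell^2\rfloor$, and take $\mu_0$ uniform on $B_\ell$. For $n<N_0$ shift $\xi_n$ by
\[
v_n(y)=\chi_0^{-1}\ell\,y_2\,\zeta\big((y-n\ell\hat e)/4\ell\big).
\]
The entropy is $\frac12\sum\|v_n\|_2^2\le C\ell^8=CR^{8/3}$. The added velocity $\nabla^\perp w_n$ is bounded by $C\ell$ and equals $\ell\hat e$ on $B_{3\ell}(n\ell\hat e)$. It therefore transports $\varphi(x,t)=\zeta(x/\ell-t\hat e)$ exactly, so that
\[
\frac d{dt}\int\varphi\mu=-\int\nabla\varphi\cdot\tilde K_n\nabla\mu .
\]
We have $\E_Q\int|\nabla\varphi|^2|\tilde K_n|^2\le C$, and (iii) gives $\int_0^\infty\|\nabla\mu\|_2^2\,dt\le C\ell^{-2}$. Consequently
\[
\E_Q\int(1-\varphi)\mu_t\le Ct^{1/2}/\ell\le C\delta^{1/2}\qquad(t\le N_0).
\]
Since $\partial_2w_n\ge\ell\varphi-C\ell(1-\varphi)$, the added velocity contributes a mean speed of at least $\ell/2$ when $\delta$ is small. By (\ref{back}), the velocity due to $\tilde a_n$ contributes $o(\ell)$. The expected displacement is at least $N_0\ell/3\ge cR$.

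\medskip\noindent{\em Lower bound, Models A and K:}
Here $N_0=1$ and $\mu_0$ is uniform on $B_1$. Consider Model A, and put $\alpha=R^{1/4}$ and $\Sigma=[-4,R+4]\times[-4,4]$. Shift $\xi_0$ by $\alpha/\chi_0$ on the unit neighborhood of $\Sigma$, so that $a_0=\alpha+\tilde a_0$ on $\Sigma$. Condition on $\sup_\Sigma|\tilde a_0|\le\alpha/2$, an event of probability at least $1/2$ for large $R$. These two steps cost entropy at most $C\alpha^2R=CR^{3/2}$.

A large amplitude also stirs the parcel strongly. We must suppress this stirring, and we do so by feedback. For $t\le\delta$, pass to the frame moving with velocity $R\hat e$. In this frame $\dot W$ is still white, and the amplitude is $a(y,t)=a_0(y+Rt\hat e)$.

Choose the basis $(e_k)$ to consist of the real Fourier modes of $S=[-4,4]^2$ and a basis of $L^2(S^c)$. List the $L=\lceil\alpha\rceil$ lowest Fourier modes first. Put $\sigma_k=\nabla^\perp\chi*(ae_k)$ and $\sigma_k^0=\nabla^\perp\chi*e_k$. For $t\le\delta$ give $W$ the drift
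\[
u=u^0-R\sum_{k\le L}Z_ke_k,\qquad u^0=\frac{R\,y_2\,1_S}{\chi_0\,a},\qquad dZ_k=-RZ_k\,dt+d\tilde W_k .
\]
The $Z_k$ start independently from their stationary Gaussian law, of variance $1/2R$. The drift costs entropy at most $C(R^2/\alpha^2+LR)\le CR^{3/2}$. By convexity, averaging over the auxiliary initial values does not increase the entropy.

The velocity produced by $u^0$, seen in the moving frame, is $V^0=\nabla^\perp\chi*(au^0)-R\hat e$. It is divergence free, is bounded by $CR$, and vanishes on $B_3$. Given $a_0$, the pair $(X,Z)$ has generator
\[
V^0\cdot\nabla+\nu\Delta-\tfrac12\sum_k{\cal D}_k^*{\cal D}_k,\qquad{\cal D}_k=\sigma_k\cdot\nabla+1_{k\le L}\,\partial_{z_k}.
\]
Adjoints and norms here refer to $dx\otimes\pi$, where $\pi$ is the stationary law of $Z$. Thus ${\cal D}_k^*=-{\cal D}_k+2Rz_k1_{k\le L}$. The density $\rho_t$ of $(X_t,Z_t)$ with respect to this measure obeys the energy inequality
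\begin{equation}\label{en}
\|\rho_t\|^2+\int_0^t\Big(2\nu\|\nabla\rho\|^2+\sum_k\|{\cal D}_k\rho\|^2\Big)ds\le\|\mu_0\|_2^2 .
\end{equation}

We use a perturbed test function, as in averaging theory \cite{psv}:
\[
\Phi=\zeta-\alpha\eta,\qquad\eta(x,z)=\sum_{j\le L}z_j\,\sigma_j^0\cdot\nabla\zeta .
\]
Bessel's inequality gives $\|\eta\|^2+\|\nabla\eta\|^2\le C/R$. Also
\[
{\cal D}_k\Phi=(\sigma_k-\alpha\sigma_k^0)\cdot\nabla\zeta+\alpha1_{k>L}\,\sigma_k^0\cdot\nabla\zeta-\alpha\,\sigma_k\cdot\nabla\eta .
\]
For $x\in B_2$, the function $\nabla\chi(x-\cdot)$ is smooth and supported inside $S$. Parseval's identity and the decay of its Fourier coefficients give
\[
\sum_k|\sigma_k-\alpha\sigma_k^0|^2\le C\int_{B_3}(a-\alpha)^2,\qquad
\sum_{k>L}|\sigma_k^0|^2\le CL^{-2},\qquad
\sum_k|\sigma_k|^2\le C\alpha^2 .
\]
Since $a-\alpha$ is a translate of $\tilde a_0$ on $S$, it follows that
\[
\E_Q\Big(\|\nabla\Phi\|^2+\sum_k\|{\cal D}_k\Phi\|^2\Big)\le C\Big(1+\frac{\alpha^2}{L^2}+\frac{\alpha^4}{R}\Big)\le C .
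\]
Because $V^0\cdot\nabla\Phi=0$, the time derivative of $\int\Phi\rho$ equals
\[
-\nu\int\nabla\Phi\cdot\nabla\rho-\tfrac12\sum_k\int{\cal D}_k\Phi\,{\cal D}_k\rho .
\]
Initially $\int\Phi\rho=1$. By (\ref{en}) and the Cauchy--Schwarz inequality, its mean changes by at most $C\delta^{1/2}$ up to time $\delta$. Furthermore $\alpha\|\eta\|\|\rho_t\|\le C/\alpha$. Therefore
\[
\E_Q\,\zeta(X_t)\ge1-C\delta^{1/2}-C/\alpha\qquad(t\le\delta).
\]

In the laboratory frame the particle has three drifts.
\begin{itemize}
\item The drift $R+V_1^0\ge R\zeta-CR(1-\zeta)$ has mean at least $R/2$ on $[0,\delta]$, for small $\delta$ and large $R$.
\item The feedback drift has mean size at most $C\alpha R\,\E_Q|Z|\le CR^{7/8}$.
\item The It\^o drift $\nabla\cdot D$ is bounded by $C(\alpha^2+\Lambda)$. By (\ref{back}), its mean size is at most $CR^{1/2}$ throughout $I_0$.
\end{itemize}
The expected displacement is thus at least $\delta R/3$ for large $R$, as required.

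For Model K use the same construction with $a\equiv1$, no feedback, and $\Phi=\zeta$. Then $\sum_k\|{\cal D}_k\Phi\|^2\le C$ directly, and the entropy is at most $CR^2$. This completes the proof of the theorem. $\square$

\medskip
We can now compare with the additive approximation of Ref.~\cite{bj}. If $V\cdot\nabla\theta$ is dropped in Model A, then $\theta$ is a nonzero, square-integrable bilinear form in $(\xi_n)$ and $W$. Such a variable has exponential tails, bounded both above and below \cite{jan}. In that approximation a single site of large amplitude can produce an arbitrarily large fluctuation. In the full equation it cannot, because of the flux constraint in (\ref{slab}), and the amplitude must be large along a whole path. This changes the exponent to $3/2$, however weak the flow is. In Model G the same approximation gives an exactly Gaussian law, while the full equation gives $8/3$. The power-law form fitted in Ref.~\cite{bj} therefore cannot describe the far tail of this model.

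The theorem concerns $R\to\infty$ at fixed diffusivity, and its constants depend on the P\'eclet number. It is compatible with a wide intermediate range of exponential behavior, as predicted in Refs.~\cite{bj,ss} and seen in experiments. We have not located the end of that range. Nor have we treated the lattice maps and the deterministic chaotic flow of Ref.~\cite{bj}, flows that do not renew, or a fluctuating amplitude whose fast factor has a finite correlation time. The difference between Models K and G shows that a finite correlation time alone can change the exponent, so the last of these cases is a natural next problem.

\end{document}
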